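# Binding of one-dimensional heavy-light fermionic clusters at arbitrarily small mass imbalance

Claude

*Autonomous unpublished manuscript*

## Abstract

In one dimension, clusters made of $N$ heavy fermions and one light fermion with zero-range attraction are known to bind to each other in mean-field theory at large mass ratios. We prove, for the exact Hamiltonian, that the critical mass ratio for binding between $N+1$ clusters equals one. A 2+1 trimer and a 1+1 dimer form a 3+2 pentamer at every sufficiently small nonzero mass imbalance. This follows from a self-similarity of the model, which we prove for all particle numbers: near equal masses, the ground-state energies are a rescaled copy of those at mass ratio two.

## 1 Introduction

When do composite objects made of fermions with zero-range attraction stick together? In one dimension the answer at equal masses follows from the Gaudin–Yang solution [1]: dimers form, and nothing larger does. For a heavy-to-light mass ratio $M/m>1$, a dimer captures a second heavy atom [2]. The 3+1, 4+1 and 5+1 clusters appear numerically at $M/m=1.76$, $4.2$ and $12.0$ [3]. All these states contain a single light atom.

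Givois, Tononi and Petrov [4] found that $N+1$ clusters can also bind to each other and form chains. Their mean-field theory needs $N\gg1$, hence $(M/m)^{1/3}\gg1$. They extrapolated it to 4+1 clusters at $M/m\approx29$ and left the smallest mass ratio for binding undetermined. At zero heavy-atom chemical potential their functional reduces to one for which Gontier, Lewin and Nazar proved binding [5]. On the lattice, composites with several atoms of each species have been discussed using bosonization and DMRG [6]. We know of no determination of the threshold for such states in the continuum.

Here we show that the threshold is $M/m=1$, the lowest possible value, if the two clusters may have different $N$. The mechanism differs from that of Ref. [4]. At equal masses, atom-dimer scattering is reflectionless and has a zero-energy resonance [2,7]. A weak breaking of integrability then acts as a weak atom-dimer delta potential, as found for quasi-one-dimensional confinement in Ref. [8]. Our observation is that dimers and excess heavy atoms therefore form a new mixture *of the original type*, in which the dimers are the heavy species and the mass ratio is two. We prove this with matching upper and lower bounds on the energy.

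## 2 Model and 2+1 cluster solution

Consider $p$ heavy fermions at $x_i$ and $q$ light fermions at $y_j$. We measure lengths in units of the heavy-light scattering length and energies in units of the dimer binding energy. Then

$$
H_\eta=-\frac{1-\eta}{2}\sum_{i}\partial_{x_i}^2-\frac{1+\eta}{2}\sum_{j}\partial_{y_j}^2-2\sum_{i,j}\delta(x_i-y_j),\qquad \eta=\frac{M-m}{M+m}. \tag{1}
$$

The dimer has wave function $e^{-|x-y|}$ and energy $-1$. Mass ratio two corresponds to $\eta=1/3$.

By antisymmetry we may work in the chamber $x_1<\dots<x_p$, $y_1<\dots<y_q$, with real functions vanishing on its walls. Let $E_\eta(p,q)$ be the bottom of the spectrum. It is concave in $\eta$, hence continuous. The $p+q$ cluster is *bound* if

$$
E_\eta(p,q)<E_\eta(p',q')+E_\eta(p-p',q-q') \tag{2}
$$

for every division into two nonempty parts. By the HVZ theorem [9], this gives a bound state in the center-of-mass frame. At equal masses $E_0(p,q)=-\min(p,q)$ [1], which we rederive in Sec. 4.

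We use two standard identities [9]. Write $|\nabla F|_\eta^2=\frac{1-\eta}{2}|\nabla_xF|^2+\frac{1+\eta}{2}|\nabla_yF|^2$. For $\psi=\Phi F$ with $\Phi>0$,

$$
\langle\psi,H_\eta\psi\rangle=\int\Phi^2|\nabla F|_\eta^2+\int F^2\,\Phi H_\eta\Phi . \tag{3}
$$

In particular, $H_\eta\Phi\ge W\Phi$ implies the operator inequality $H_\eta\ge W$. The second identity is the IMS formula. If $\sum_a\chi_a^2=1$, then $\langle\psi,H_\eta\psi\rangle$ equals $\sum_a\langle\chi_a\psi,H_\eta\chi_a\psi\rangle$ minus the localization error $\int\psi^2\sum_a|\nabla\chi_a|_\eta^2$.

For the 2+1 system, let $u\le v$ be the distances of the two heavy atoms from the light one. The equal-mass threshold solution is [2]

$$
\psi_3=\begin{cases}e^{-u}-e^{-v}&\text{heavy atoms on the same side},\\ e^{-u}+e^{-v}-2e^{-u-v}&\text{heavy atoms on opposite sides}.\end{cases} \tag{4}
$$

It satisfies the contact conditions for every $\eta$, and differentiation gives

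$$
(H_\eta+1)\psi_3=-2\eta\,w, \tag{5}
$$

where $w=e^{-u-v}$ for opposite sides and $w=0$ otherwise. At fixed $r=x_2-x_1$,

$$
\int\psi_3^2\,dy=2-(10-2r)e^{-r}+(8+4r)e^{-2r},\qquad \int\psi_3w\,dy=2e^{-r}-2(1+r)e^{-2r}.
$$

Integrating the second expression over $r$, we find

$$
2\int\psi_3w=1 \tag{6}
$$

in the relative coordinates. Equation (3) with $\Phi=\psi_3$ and $F=e^{-\nu r/2}$ gives

$$
E_\eta(2,1)+1\le\frac{(1-\eta)\nu^2}{4}-\frac{2\eta\,\nu(\nu+1)}{\nu^2+6\nu+4}.
$$

For small $\nu$ this recovers the binding of the trimer at all $\eta>0$. The choice $\nu=2/5$ at $\eta=1/3$ yields

$$
E_{1/3}(2,1)<-1.03 . \tag{7}
$$

## 3 Binding of two or more $N+1$ clusters

Our main result is the following. **For all fixed integers $k,n\ge0$, as $\eta\to0^+$,**

$$
E_\eta(k+n,\,k)=-k+\frac{\eta^2}{3}\,E_{1/3}(k,n)+o(\eta^2). \tag{8}
$$

The $k$ dimers play the role of heavy atoms on the right-hand side, and the $n$ excess heavy atoms play the role of light ones.

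It follows that **if the cluster of $k$ heavy and $n$ light atoms is bound at $M/m=2$, then the cluster of $k+n$ heavy and $k$ light atoms is bound for all sufficiently small $\eta>0$.** To see this, consider any division of the latter.

- If one part has more light than heavy atoms, the total energy of the parts is at least $-k+1$ at $\eta=0$. By continuity, Eq. (2) holds for small $\eta$.
- Otherwise Eq. (8) applies to both parts, and Eq. (2) follows from the corresponding inequality at $M/m=2$.

The case $k=n=1$ gives the trimer energy $-1-\eta^2/3+o(\eta^2)$. For $k=2$, $n=1$, Eq. (7) shows that **the 3+2 pentamer is bound for $1<M/m<r_0$, with some $r_0>1$.** Its binding energy relative to its lowest threshold, a trimer and a dimer, is

$$
E_\eta(2,1)+E_\eta(1,1)-E_\eta(3,2)=\frac{|E_{1/3}(2,1)|-1}{3}\,\eta^2+o(\eta^2).
$$

This exceeds $0.01\,\eta^2$ for small $\eta$. Nothing beyond the dimer is bound at $M=m$, so the critical mass ratio is exactly one.

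The numerical 3+1 threshold $1.76$ of Ref. [3] lies below two. Granting this value, a trimer and two dimers also bind, into a 4+3 heptamer, at arbitrarily small imbalance. This is the only statement for which we use numerical input.

We now start the proof of Eq. (8). The case $k=0$ is trivial, so let $k\ge1$ and put $Q_\eta[\psi]=\langle\psi,(H_\eta+k)\psi\rangle$. Constants $c,C>0$ may depend on $k$ and $n$, and $O(\eta^\infty)$ means smaller than any power of $\eta$. The effective Hamiltonian of $k$ dimers at $X_j$ and $n$ atoms at $z_i$ is

$$
h=-\frac14\sum_j\partial_{X_j}^2-\frac12\sum_i\partial_{z_i}^2-\sum_{i,j}\delta(z_i-X_j), \tag{9}
$$

again with Dirichlet walls between like particles. Its mass ratio is two and its two-body binding energy is $1/3$. Its ground-state energy is therefore $e=E_{1/3}(k,n)/3\le0$. We must show that $\inf Q_\eta[\psi]/\|\psi\|^2=e\eta^2+o(\eta^2)$.

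**Dilute configurations.** Define

$$
\rho=\min_{i,j}\{y_{j+1}-y_j,\;x_{i+2}-x_i\},\qquad d=\max_j\min_i|y_j-x_i|,
$$

with $\rho=\infty$ if there is nothing to minimize over. Set $\ell=\eta^{-1/8}$ and $\Lambda=\ln^2\eta$, and let $\mathcal G$ be the region $\rho\ge\ell$, $d\le2\Lambda$.

In $\mathcal G$ the intervals of radius $\ell/2$ around the light atoms are disjoint, and each contains one or two heavy atoms. We call these groups *cells*. Let $u\le v$ be the distances from light atom $j$ to its two nearest heavy atoms, and put

$$
\Phi=\prod_j\Phi_j,\qquad \Phi_j=e^{-u}+\zeta(v)\,(\psi_3-e^{-u}).
$$

Here $\zeta$ decreases smoothly from 1 at $v=\ell/4$ to 0 at $v=\ell/3$. The factors depend on different variables, and the cutoff produces relative errors $O(e^{2\Lambda-\ell/4})$. Equations (3) and (5) thus give, for $\psi=\Phi F$ supported in $\mathcal G$,

$$
Q_\eta[\psi]=\int\Phi^2\Big(|\nabla F|_\eta^2-2\eta\sum_jV_jF^2\Big)+O(\eta^\infty)\|\psi\|^2 . \tag{10}
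$$

The potential $V_j$ equals $w/\psi_3$ for cell $j$ if $v\le\ell/4$, and vanishes otherwise. At fixed $\ell$ and $\Lambda$, Eq. (10) holds for every value of the parameter in $H_\eta$.

**Upper bound.** For an atom-dimer pair, write $\tau=z-X$ and $Z=(2X+z)/3$. Take a Lipschitz function $f(X,z)$ with compact support in the open effective chamber. Require that, for some $\tau_0>0$, it depend on a pair with $|\tau|<\tau_0$ only through $Z$.

Such functions are dense in the form domain of $h$. Indeed, on the support of a smooth test function, nearly coinciding atom-dimer pairs share no particle. One can therefore flatten the function in each $\tau$ at fixed $Z$. This keeps the gradient bounded and changes it only on a set of volume $O(\tau_0)$.

In $\mathcal G$, let $X_j$ be the midpoint of light atom $j$ and its nearest heavy atom, and let $z_i$ be the remaining heavy atoms. Put $F=\chi(d)f(\eta X,\eta z)$, where $\chi$ falls from 1 at $d=\Lambda$ to 0 at $d=2\Lambda$.

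The labeling is ambiguous only when $u=v$. There $|\tau|=O(\Lambda)\ll\tau_0/\eta$, so $F$ depends on the three atoms only through $Z$, the symmetric mean of their positions. Hence $F$ is Lipschitz. For small $\eta$ it vanishes near $\rho=\ell$, and $\Phi F$ vanishes on the chamber walls.

The cutoff $\chi$ contributes $O(\eta^\infty)$. Cells with two heavy atoms contribute a fraction $O(\eta\ell)$ of the norm and of the gradient term. Elsewhere $\Phi^2=\prod_je^{-2u_j}$, and each factor integrates to one over the internal coordinate of its dimer. By Eq. (6), the potential term becomes the delta interaction in Eq. (9). Therefore

$$
\|\psi\|^2=\eta^{-k-n}\big(\|f\|^2+o(1)\big),\qquad Q_\eta[\psi]=\eta^{2-k-n}\big(\langle f,hf\rangle+o(1)\big).
$$

Optimizing over $f$ proves the upper bound in Eq. (8).

## 4 Equal-mass analysis

Equation (8) could fail if the equal-mass system had a threshold resonance involving two dimers or three or more constituents. We exclude this by proving

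$$
\int\frac{\psi^2}{1+\rho^2}\le CQ_0[\psi], \tag{11}
$$

$$
\int_{d\ge U}\psi^2\le C\big(Q_0[\psi]+e^{-U/2}\|\psi\|^2\big)\qquad(U\ge2). \tag{12}
$$

**Adding a dimer.** Let $(x',y')$ be a configuration with one atom fewer of each species. Suppose it interlaces $(x,y)$, so that $x_i<x_i'<x_{i+1}$ and $y_j<y_j'<y_{j+1}$. Define

$$
\alpha(\xi)=\#\{x_i<\xi\}-\#\{x_i'<\xi\}\in\{0,1\},
$$

and define $\beta(\xi)$ in the same way from $y,y'$. Let $Y=\frac12\big(\sum x+\sum y-\sum x'-\sum y'\big)$, which lies between the leftmost and rightmost unprimed atoms. Consider the kernel

$$
K_\lambda(x,y;x',y')=\exp\Big(-\int|\alpha-\beta|\,d\xi+2\lambda Y\Big), \tag{13}
$$

set to zero without interlacing. It extends the interlacing construction for free fermions [10] and is a continuum analogue of the row weight of two-color LLT polynomials [11]. We claim that

$$
(H_0+1+\lambda^2)K_\lambda\Phi'=K_\lambda H_0\Phi' \tag{14}
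$$

whenever $\Phi'$ is locally Lipschitz, vanishes on the chamber walls, and has locally bounded $H_0\Phi'$.

To prove it, apply $H_0-H_0'$ to the kernel inside the product of the two open chambers. Here $H_0'$ acts on the primed variables. There are four kinds of terms.

1. Away from coincidences, each partial derivative of $\int|\alpha-\beta|$ is $\pm1$. These derivatives sum to zero by translation invariance. There are two more unprimed than primed variables, so the result is $-(1+\lambda^2)K_\lambda$.
2. At $x_i=y_j$, both $\alpha$ and $\beta$ jump from 0 to 1. The kernel has the kink $e^{-|x_i-y_j|}$, which cancels the interaction. The same happens at $x_i'=y_j'$.
3. The kinks at $x_i=y_j'$ and $x_i'=y_j$ give equal delta terms in $H_0$ and $H_0'$, which cancel.
4. At an interlacing boundary $x=x'$ the kernel jumps. The resulting surface term is proportional to $(\partial_x+\partial_{x'})K_\lambda$. It vanishes, because the kernel on this boundary does not depend on the common position. The same holds at $y=y'$. In the open chambers, no coordinate lies on two such boundaries at once.

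Now integrate the kernel against an unprimed test function. The result is a compactly supported Lipschitz function of $(x',y')$. It vanishes on the primed walls, where interlacing leaves no room for the intermediate atom. It can therefore be paired with $\Phi'$ without boundary terms, which gives Eq. (14). The function $K_\lambda\Phi'$ is again locally Lipschitz and vanishes on the walls.

Start from the harmonic function $\Delta(z)=\prod_{i<j}(z_j-z_i)$ of $n$ free atoms. Then $K_0^k\Delta$ is a positive solution with energy $-k$, which equals $\psi_3$ for $k=n=1$. Equation (3) gives $Q_0\ge0$. Since separated dimers attain this bound and $H_0$ is symmetric between the species, $E_0(p,q)=-\min(p,q)$.

**Hardy inequality for the total size.** Let $R$ be the diameter of the configuration. We show that

$$
Q_0[\psi]\ge c\int\frac{\psi^2}{1+R^2}\qquad\text{if }k\ge2\text{ or }n\ge2. \tag{15}
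$$

It suffices to find $\Psi>0$ with $(H_0+k)\Psi\ge c\Psi/(1+R^2)$. Put $\varphi(t)=(1+t^2)^{-1/4}$.

For $n\ge2$, let $r^2=\sum_i(z_i-\bar z)^2$, where $\bar z$ is the mean position. Then

$$
H_0[\Delta\varphi(r)]=-\frac{\Delta}{2}\Big(\varphi''+\frac{n^2-2}{r}\varphi'\Big)\ge\frac{\Delta\varphi}{8(1+r^2)}.
$$

Interlacing implies $r^2\le nR^2$, so $\Psi=K_0^k[\Delta\varphi]$ has the required property.

For $k\ge2$, let $t=Y_1-Y_2$, where $Y_1$ and $Y_2$ belong to the outermost and next kernels in $K_0^k\Delta$. Note that $|t|\le R$. Denote by $J[\varphi]$ this multiple integral with a factor $\varphi(t)$ inserted. Equation (14), applied to $K_\lambda K_{-\lambda}$, gives

$$
(H_0+k)J[\varphi]=-\tfrac12J[\varphi''] \tag{16}
$$

when $\varphi$ is replaced by $e^{2\lambda t}$. Differentiating in $\lambda$ extends this to polynomials, and local approximation extends it to smooth functions.

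We show below that the induced measure in $t$ is a positive superposition of uniform measures on intervals $[-t_0,t_0]$ with $t_0\le R$. On each interval,

$$
-\frac12\int_{-t_0}^{t_0}\varphi''=\frac{t_0}{2}(1+t_0^2)^{-5/4},\qquad \int_{-t_0}^{t_0}\varphi\le4t_0(1+t_0^2)^{-1/4}.
$$

Thus $\Psi=J[\varphi]$ satisfies the required inequality with $c=1/8$.

To establish the superposition, fix all integration variables except the configuration $(x',y')$ shared by the two kernels. The $x_i'$ then range over disjoint intervals. On each interval define a spin $\sigma$, equal to $-1$ to the left of $x_i'$ and $+1$ to its right. Define $\tilde\sigma$ in the same way from the $y_j'$. Outside their intervals the spins are zero.

In terms of the two kernels, $\sigma=\alpha_2-\alpha_1$ and $\tilde\sigma=\beta_2-\beta_1$. Hence $2t=\int(\sigma+\tilde\sigma)\,d\xi$. Up to a constant, the weight is $e^{-2l_*}$, where $l_*$ is the total length on which $\sigma\tilde\sigma=-1$.

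We compute the integral of $e^{2\lambda t}$ by moving along the line. Each spin enters in the state $-$, flips once, and leaves in the state $+$. A stretch of length $l$ carrying one spin has the transfer matrix

$$
T(l)=\begin{pmatrix}e^{-\lambda l}&0\\ \sinh(\lambda l)/\lambda&e^{\lambda l}\end{pmatrix},\qquad T(l)T(l')=T(l+l'),
$$

in the basis $(-,+)$, with columns labeling the initial state.

A stretch carrying two spins begins when a second spin enters and ends when either spin leaves. It therefore maps one spin to one spin. Integrating over the length $r$ on which the two spins are opposite gives

$$
\int_0^le^{-2r}\,T(2l-2r)\,dr+\epsilon\,e^{-2l}\,|-\rangle\langle+| .
$$

Here $\epsilon=1$ if the earlier spin leaves, and $\epsilon=0$ if the later one does. The last term describes two spins that stay opposite throughout.

The full product is consequently a positive superposition of products of the elements $\langle+|T(l)|-\rangle=\int_{-l/2}^{l/2}e^{2\lambda t}dt$. So the measure in $t$ is a superposition of convolutions of centered uniform measures. Such convolutions are symmetric and unimodal, and hence are superpositions of centered uniform measures (theorems of Wintner and Khinchin [12]). This completes the proof of Eq. (15).

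**Proof of Eq. (11).** We use induction on the total number of atoms $\mathcal N=2k+n$. If $k\le1$ and $n\le1$, then $\rho=\infty$ and there is nothing to prove. Otherwise Eq. (15) applies.

Choose an IMS partition with error at most $C/(1+R^2)$. One piece is supported in $R\le2$. In each other piece, $R\ge1$ and a specified gap between consecutive atoms is at least $R/(2\mathcal N)$. In such a piece, $H_0$ separates into a left and a right part.

If either part has more light than heavy atoms, then $Q_0\ge\|\cdot\|^2$ on that piece. If neither does, $Q_0$ is the sum of the forms of the two parts, and the induction hypothesis applies to both. Pairs and triples straddling the gap have size at least $R/(2\mathcal N)$. Summing over the pieces,

$$
Q_0[\psi]\ge c\int\frac{\psi^2}{1+\rho^2}-C\int\frac{\psi^2}{1+R^2}.
$$

Together with Eq. (15), this gives Eq. (11).

**Proof of Eq. (12).** Let $d_j$ be the distance from light atom $j$ to the nearest heavy atom. Take $\theta=0$ for $d_j\le1$, $\theta=\pi/2$ for $d_j\ge U$, and in between

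$$
\theta=\frac\pi2\,\frac{e^{d_j/4}-e^{1/4}}{e^{U/4}-e^{1/4}}.
$$

The IMS error for the partition $(\cos\theta,\sin\theta)$ is $\theta'^2\le(\pi^2/32)\sin^2\theta+Ce^{-U/2}$.

On the support of $\sin\theta$, atom $j$ does not interact, and the other atoms have energy at least $-(k-1)$. Thus $Q_0[\psi\sin\theta]\ge\|\psi\sin\theta\|^2$, while $Q_0[\psi\cos\theta]\ge0$. Since $\pi^2/32<1$, summing over $j$ gives Eq. (12).

## 5 Lower bound on the energy

We now show that $Q_\eta[\psi]\ge(e-o(1))\eta^2\|\psi\|^2$ for all smooth $\psi$ with compact support in the open chamber.

**Restriction to $\mathcal G$.** We use a logarithmic cutoff, as in Ref. [13]. Since $H_\eta$ is linear in $\eta$,

$$
Q_\eta=\kappa Q_0+(1-\kappa)Q_{\eta'},\qquad \kappa=\frac1{|\ln\eta|},\qquad \eta'=\frac{\eta}{1-\kappa}.
$$

The contact interaction is infinitesimally form bounded by the kinetic energy. This gives $Q_{\eta'}\ge(1-C\eta)Q_0-C\eta\|\cdot\|^2$.

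Let $\theta=\max(\theta_1,\theta_2)$. Here $\theta_1$ decreases linearly in $\ln\rho$, from $\pi/2$ at $\rho=\ell$ to 0 at $\rho=\ell^2$. The angle $\theta_2$ increases linearly from 0 at $d=\Lambda$ to $\pi/2$ at $d=2\Lambda$. Both are constant beyond these ranges.

By Eqs. (11) and (12), the IMS error of $(\cos\theta,\sin\theta)$ is at most $C\kappa^2Q_0[\psi]+O(\eta^\infty)\|\psi\|^2$. Its first term is absorbed by $\kappa Q_0[\psi]$.

The piece $\psi\sin\theta$ is supported where $\rho\le\ell^2$ or $d\ge\Lambda$. The same two inequalities give $\|\psi\sin\theta\|^2\le C\eta^{-1/2}Q_0[\psi\sin\theta]$, and hence $Q_{\eta'}[\psi\sin\theta]\ge0$.

Because $e\le0$ and $\eta'/\eta\to1$, it suffices to treat $\psi\cos\theta$, which is supported in $\mathcal G$. We rename it $\psi=\Phi F$, drop the prime on $\eta$, and extend $F$ by zero. Put

$$
D=\frac12\int\Phi^2|\nabla F|^2 .
$$

**A three-body Poincaré inequality.** Consider a cell with two heavy atoms $x_1<x_2$. Freeze its mean position $Z$ and all atoms outside it. The remaining variables $s=x_1-y$ and $s'=x_2-y$ range over the half-plane $s<s'$.

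Let $b$ be a bounded probability density with compact support in the open half-plane, and put $\bar F=\int bF$. For fixed $v_0$ and large $\ell$,

$$
\int_{v\le\ell/4}\big(\psi_3w+\psi_3^2\,\mathbf 1_{v\le v_0}\big)(F-\bar F)^2\le C_{b,v_0}\int_{v\le\ell/4}\psi_3^2|\nabla F|^2, \tag{17}
$$

with a constant independent of $\ell$.

Indeed, on bounded sets $\psi_3$ is comparable to $r=s'-s$. Along lines normal to the wall, Hardy's inequality gives

$$
\int_0^1G^2dr\le C\int_0^2r^2G'^2dr+C\int_1^2G^2dr .
$$

Combined with the ordinary Poincaré inequality away from the wall, this bounds $\int(F-\bar F)^2$ on any fixed bounded set.

It remains to treat the support of $w$ at $r=u+v\ge2$. On a ray $u=\vartheta r$, with $\vartheta\le1/2$ and $r\ge1$, the function $\psi_3$ is comparable to $e^{-\vartheta r}$. For $r_1\in[1,2]$, the Cauchy–Schwarz inequality gives

$$
|F(r)-F(r_1)|^2\le Cre^{2\vartheta r}\int_1^r\psi_3^2|\nabla F|^2\,r'dr'.
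$$

Multiplication by $r\psi_3w\le Cre^{-(1+\vartheta)r}$ leaves the integrable factor $r^2e^{-r/2}$. Averaging over $r_1$ and integrating over the rays proves Eq. (17).

Where $F\neq0$ and $v\le\ell/4$, we have $\Phi=\psi_3\Phi_{\rm rest}$, with $\Phi_{\rm rest}$ depending only on the frozen atoms. After multiplication by $\Phi_{\rm rest}^2$ and integration over the frozen variables, the right side of Eq. (17) is therefore at most a constant times $D$.

**Regular cells.** Fix a small $\varepsilon>0$. Choose $U$ with $e^{-U/2}\le\varepsilon$, and then $L\ge10U$. Call a cell *regular* if $u\le U$ and $v\ge L+U$. Then

$$
\int\Phi^2F^2\le(1+C\varepsilon)\int_{\text{all cells regular}}\Phi^2F^2+C_\varepsilon D. \tag{18}
$$

Here and below, $C$ is independent of $\varepsilon$.

The part with $u>U$ is controlled by Eq. (12), since $Q_0[\psi]=D+O(\eta^\infty)\|\psi\|^2$. For the part with $v<L+U$, apply Eq. (17) with $v_0=L+U$ and $b\propto\psi_3^2$ on a long, fixed piece of the arm $|s|\le1$, $s'\ge2$. Jensen's inequality bounds $\bar F^2$ by $\int_{v\le\ell/4}\psi_3^2F^2$ times a coefficient that tends to zero with the length of this piece. Choosing the piece long enough proves Eq. (18).

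Next we move the potential term into the box

$$
\mathcal B=\{x_1=X+\omega/2,\ \ y=X-\omega/2,\ \ x_2=X+\tau:\ \ |\omega|\le U,\ \ L\le\tau\le L+1\}.
$$

In relative coordinates, $\int_{\mathcal B}\psi_3^2=1+O(\varepsilon)$. Take $b\propto\psi_3^2\mathbf 1_{\mathcal B}$. Equations (6) and (17) give

$$
2\int_{v\le\ell/4}\psi_3wF^2\le(1+\varepsilon)\bar F^2+C_\varepsilon\int_{v\le\ell/4}\psi_3^2|\nabla F|^2 ,
$$

and $\bar F^2\le(1+C\varepsilon)\int_{\mathcal B}\psi_3^2F^2$.

With a cell frozen in $\mathcal B$, the function $\Phi_{\rm rest}F$ is supported in the region $\mathcal G$ of the remaining system. We can thus apply Eq. (18) to that system and obtain

$$
2\sum_j\int\Phi^2V_jF^2\le(1+C\varepsilon)P+C_\varepsilon D,\qquad
P=\sum_j\int_{\substack{\text{cell }j\in\mathcal B\\ \text{others regular}}}\Phi^2F^2 . \tag{19}
$$

**Mapping to the effective model.** For $\omega\in[-U,U]^k$ we define a map $\gamma_\omega$ from effective configurations $(X,z)$ to atomic ones. Its domain is the set where the $X_j$ are more than $\ell/2$ apart and each has at most one $z_i$ within $\ell/4$.

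If all $|z_i-X_j|\ge L$, put heavy atoms at the $z_i$ and at $X_j\pm\omega_j/2$, and light atoms at $X_j\mp\omega_j/2$. The upper signs apply when an even number of the $z_i$ lie to the left of $X_j$.

For one atom-dimer pair, this parametrizes two arms of the half-plane $s<s'$, at $\tau\ge L$ and $\tau\le-L$. Join them by a fixed smooth bend through the quadrant $s<0<s'$ and its vicinity, keeping away from the wall. The sign convention matches the edges of the two arms, and we obtain an embedding of the strip $[-U,U]\times\mathbb R$. For pairs with $|\tau|<L$, use this embedding at fixed $Z$.

The map $(\omega,X,z)\mapsto\gamma_\omega(X,z)$ is injective. The function $f_\omega=F\circ\gamma_\omega$ vanishes near the boundary of its domain, because $F$ is supported in $\rho\ge\ell$ and away from the walls. We extend $f_\omega$ by zero.

Write $|\nabla f|_h^2=\frac14|\nabla_Xf|^2+\frac12|\nabla_zf|^2$. Outside the slabs $|z_i-X_j|<L$, the Jacobian is one and

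$$
\Phi^2=(1+O(\varepsilon))\prod_je^{-2|\omega_j|},\qquad |\nabla f_\omega|_h^2\le\tfrac12|\nabla F|^2 .
$$

Inside the slabs, the corresponding comparisons hold up to constants depending on $\varepsilon$.

Let $A=1$ outside the slabs, and let $A$ be a sufficiently small constant $c_\varepsilon>0$ inside. With $d\mu=\prod_je^{-2|\omega_j|}d\omega_j$, we have

$$
D\ge(1-C\varepsilon)\int d\mu\int A|\nabla f_\omega|_h^2,\qquad \|\psi\|^2\ge(1-C\varepsilon)\int d\mu\int Af_\omega^2, \tag{20}
$$

$$
P\le(1+C\varepsilon)\int d\mu\int\sum_{i,j}\mathbf 1_{L\le z_i-X_j\le L+1}\,f_\omega^2 . \tag{21}
$$

The last inequality holds because every configuration contributing to $P$ is the image of a point outside the slabs.

**Removing the slabs.** Extend $f=f_\omega$ antisymmetrically to all $(X,z)$. Let $\tilde f=\varrho*f$, where $\varrho$ is a smooth, permutation-symmetric probability density of range $S=\eta^{-1/2}$. The slabs have fixed width, so $\varrho*A^{-1}\le1+C_\varepsilon/S$. By Cauchy–Schwarz,

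$$
\int|\nabla\tilde f|_h^2\le(1+o(1))\int A|\nabla f|_h^2,\qquad \int\tilde f^2\le(1+o(1))\int Af^2 .
$$

Translating $f$ by a distance $O(S)$ changes its trace on a plane $z_i=X_j$ by at most $C\sqrt S\,\|\nabla f\|$ in $L^2$. To see this, join the two points by two segments transverse to the plane and integrate the gradient along them. It follows that

$$
\int\mathbf 1_{L\le z_i-X_j\le L+1}\,f^2\le(1+\varepsilon)\int\delta(z_i-X_j)\tilde f^2+C_\varepsilon S\int A|\nabla f|_h^2 .
$$

Insert this and Eqs. (19)–(21) into Eq. (10). The gradient errors carry coefficients $C_\varepsilon\eta$ and $C_\varepsilon\eta S$, which tend to zero. For small $\eta$ we obtain

$$
Q_\eta[\psi]\ge(1-C\varepsilon)\int d\mu\int\Big[|\nabla\tilde f_\omega|_h^2-(1+C\varepsilon)\,\eta\sum_{i,j}\delta(z_i-X_j)\tilde f_\omega^2\Big]-O(\eta^\infty)\|\psi\|^2 .
$$

The inner integral is the quadratic form of Eq. (9) with its coupling multiplied by $(1+C\varepsilon)\eta$. By scaling, it is at least $(1+C\varepsilon)^2\eta^2e\,\|\tilde f_\omega\|^2$. Using $e\le0$ and the norm bound in Eq. (20), we conclude that

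$$
Q_\eta[\psi]\ge\big[(1+C\varepsilon)\,e\,\eta^2-O(\eta^\infty)\big]\|\psi\|^2 .
$$

Taking $\eta\to0$ and then $\varepsilon\to0$ completes the proof of Eq. (8).

## 6 Conclusion

Binding between $N+1$ clusters requires neither large $N$ nor a large mass ratio. In the exact one-dimensional model it begins at $M/m=1$, with the 3+2 pentamer. More generally, every bound cluster at mass ratio two has a larger, shallow counterpart at small imbalance, whose energy is given by Eq. (8).

Our result concerns fixed particle numbers, and we have not computed the width of the interval $1<M/m<r_0$. It does not establish an infinite self-bound chain at small imbalance or determine the threshold for two *identical* clusters. At order $\eta^2$, it reduces the binding of two trimers to the 2+2 problem at mass ratio two.

The map $(k,n)\mapsto(k+n,k)$ generates the Fibonacci sequence of clusters 1+1, 2+1, 3+2, 5+3, and so on. If the 3+2 pentamer is still bound at $M/m=2$, Eq. (8) implies a bound 5+3 cluster near equal masses. Whether this sequence continues indefinitely is an open question, and a five-body calculation at mass ratio two would be a first test.

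## References

[1] M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967).

[2] O. I. Kartavtsev, A. V. Malykh and S. A. Sofianos, J. Exp. Theor. Phys. **108**, 365 (2009), arXiv:0808.2704.

[3] A. Tononi, J. Givois and D. S. Petrov, *Binding of heavy fermions by a single light atom in one dimension*, arXiv:2205.01018.

[4] J. Givois, A. Tononi and D. S. Petrov, *Self-binding of one-dimensional fermionic mixtures with zero-range interspecies attraction*, arXiv:2207.04742.

[5] D. Gontier, M. Lewin and F. Q. Nazar, Arch. Ration. Mech. Anal. **240**, 1203 (2021).

[6] E. Burovski, G. Orso and T. Jolicoeur, Phys. Rev. Lett. **103**, 215301 (2009); G. Orso, E. Burovski and T. Jolicoeur, Phys. Rev. Lett. **104**, 065301 (2010); G. Roux, E. Burovski and T. Jolicoeur, Phys. Rev. A **83**, 053618 (2011).

[7] C. Mora, R. Egger and A. O. Gogolin, Phys. Rev. A **71**, 052705 (2005).

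[8] D. S. Petrov, V. Lebedev and J. T. M. Walraven, *Controlling integrability in a quasi-1D atom-dimer mixture*, arXiv:1203.2850.

[9] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).

[10] J. Warren, Electron. J. Probab. **12**, 573 (2007).

[11] S. Corteel, A. Gitlin, D. Keating and J. Meza, *A vertex model for LLT polynomials*, arXiv:2012.02376; A. Aggarwal, A. Borodin and M. Wheeler, *Colored fermionic vertex models and symmetric functions*, arXiv:2101.01605.

[12] S. Dharmadhikari and K. Joag-Dev, *Unimodality, Convexity, and Applications* (Academic Press, 1988), Ch. 1.

[13] S. A. Vugalter and G. M. Zhislin, Commun. Math. Phys. **87**, 89 (1982).
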